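\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{booktabs,enumitem,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist{itemsep=2pt,topsep=5pt}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SEP}{\operatorname{SEP}}
\newcommand{\CP}{\operatorname{CP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}

\title{Separating comb inequalities is NP-hard in planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separation of comb inequalities for the symmetric travelling salesman problem was recently proved NP-hard, by a reduction that cannot be made planar unless $\PP=\NP$. The planar case has been open since the work of Fleischer and Tardos and of Letchford. We settle it. Deciding whether a point of the subtour elimination polytope violates a comb inequality is strongly NP-complete even when the support graph is planar with maximum degree five, although the larger family of domino-parity inequalities is separable in polynomial time on such points. Unless $\PP=\NP$, comb separation is therefore polynomial on a minor-closed class of support graphs exactly when the class has bounded treewidth. We also prove a complementary positive result: for planar support graphs and any fixed common denominator, exact separation takes polynomial time, with no restriction on the number or size of the teeth. Finally, we show that for general support graphs the problem is NP-complete at half-integral extreme points of the subtour elimination polytope.
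\end{abstract}

\section{Introduction}\label{sec:intro}

Exact solvers for the symmetric travelling salesman problem (TSP) repeatedly strengthen a linear relaxation by inequalities that cut off its current solution. Finding such an inequality in a given family is called \emph{separation}. The comb inequalities of Gr\"otschel and Padberg~\cite{GP79} are among the most useful families~\cite{ABCC}, and Padberg and Gr\"otschel~\cite{PG85} conjectured in 1985 that they can be separated in polynomial time. Finet and Drouin-Touchette~\cite{FD26} recently showed that this is false unless $\PP=\NP$.

Their theorem does not reach planar support graphs, which are the setting of the strongest positive results. Their hard points are half-integral, and half-integral points with planar support are handled by an algorithm of Fleischer and Tardos~\cite{FT99}. Moreover, Letchford~\cite{Let00} showed how to separate a family containing all combs at every point with planar support, and his algorithm has been applied to large instances~\cite{CEG07}. It was thus still possible that the conjecture holds in the plane. Finet and Drouin-Touchette ask how the complexity depends on the structure of the support graph, and whether hardness persists at extreme points of the subtour relaxation.

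In this paper, we prove that comb separation is NP-hard in the plane, which determines its complexity on every minor-closed class of support graphs. We also show that the conjecture does hold in the plane when the denominators of the point are bounded. Lastly, we answer the question on extreme points.

Sections~\ref{sec:sep} and~\ref{sec:combs} fix notation and review earlier work. Section~\ref{sec:results} states the theorems and their corollaries. Section~\ref{sec:dual} describes violated combs in the planar dual, Sections~\ref{sec:drawing}--\ref{sec:correct} give the planar reduction, Section~\ref{sec:algorithm} gives the algorithm, and Section~\ref{sec:extreme} treats extreme points. Section~\ref{sec:conclusion} lists what remains open.

\subsection{The subtour elimination polytope}\label{sec:sep}

Let $V$ be the vertex set of the complete graph on $n\ge3$ vertices. For disjoint $A,B\subseteq V$, we write $E(A,B)$ for the edges between $A$ and $B$, and $\delta(A)=E(A,V\setminus A)$. For a vector $x$ indexed by the edges, $x(F)$ is the sum of its entries on $F$, and $x(A,B)=x(E(A,B))$. The \emph{subtour elimination polytope} $\SEP(n)$ is defined by
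\begin{equation}\label{eq:sep}
 x\ge0,\qquad x(\delta(v))=2\quad(v\in V),\qquad x(\delta(S))\ge2\quad(\varnothing\ne S\subsetneq V).
\end{equation}
These constraints imply $x\le1$, and they can be checked in polynomial time. A set $S$ is \emph{tight} if $x(\delta(S))=2$. The \emph{support graph} $G^*$ of $x$ consists of the edges with $x_e>0$. A set with $x(\delta(S))<4$ induces a connected subgraph of $G^*$, since each component contributes at least two to the cut.

\subsection{Comb inequalities and exact separation}\label{sec:combs}

A \emph{comb} has a handle $H\subseteq V$ and an odd number $p\ge3$ of pairwise disjoint teeth $T_1,\dots,T_p$, each meeting both $H$ and $V\setminus H$. Its inequality is
\begin{equation}\label{eq:comb}
 x(\delta(H))+\sum_{i=1}^p x(\delta(T_i))\ge3p+1 .
\end{equation}
For $p=1$, this inequality follows from~\eqref{eq:sep}. An exact separation algorithm returns a violated comb whenever there is one.

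Following Letchford~\cite{Let00}, a \emph{domino} is a pair $(A,B)$ of disjoint nonempty sets such that $C=V\setminus(A\cup B)$ is nonempty. We call $A,B,C$ its three \emph{parts}, $A\cup B$ its \emph{tooth}, and $E(A,B)$ its \emph{semicut}. Its \emph{weight} is
\begin{equation}\label{eq:weight}
 w(A,B)=x(A,B)+x(A,C)+x(B,C)-3=\sum_{S\in\{A,B,C\}}\frac{x(\delta(S))-2}{2}.
\end{equation}
On $\SEP(n)$ the weight is nonnegative. It is zero exactly when all three parts are tight, and then any two parts are joined by edges of total value one. Each tooth $T_i$ of a comb gives the domino $(T_i\cap H,T_i\setminus H)$, whose weight $w_i$ we call the weight of the tooth. If the \emph{residual} $r$ is the total value of the edges of $\delta(H)$ in no semicut, then
\begin{equation}\label{eq:slack}
 x(\delta(H))+\sum_{i=1}^p x(\delta(T_i))-(3p+1)=r+\sum_{i=1}^p w_i-1 .
\end{equation}
A comb is therefore violated if and only if $r+\sum_iw_i<1$.

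For arbitrary support graphs, polynomial algorithms are known for combs with two-vertex teeth~\cite{PR82}, for a fixed number of teeth~\cite{Carr97}, and for a superclass of the simple combs~\cite{FLL06}. For planar support graphs, Fleischer and Tardos~\cite{FT99} either find a violated comb or certify that no comb has $r+\sum_iw_i=0$. Letchford~\cite{Let00} separates the domino-parity inequalities, in which teeth may overlap, in $O(n^3)$ time on planar support graphs. Some of these inequalities define facets that are not combs~\cite{BCV07,NW03}, and his algorithm does not decide whether a comb is violated. The only previous hardness result that we know of is that of~\cite{FD26}, for half-integral points with nonplanar support.

\section{Results}\label{sec:results}

\subsection{Main theorems and proof outline}

\begin{theorem}\label{thm:planar}
Deciding whether a point $x\in\SEP(n)$ violates a comb inequality is NP-complete, even when the support graph of $x$ is planar with maximum degree five and the coordinates of $x$ have a common denominator bounded by a polynomial in $n$.
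\end{theorem}

The denominator in Theorem~\ref{thm:planar} cannot be made constant unless $\PP=\NP$.

\begin{theorem}\label{thm:algorithm}
For every fixed $k\ge0$, there is a polynomial-time algorithm that, given $x\in\SEP(n)$ with planar support, either returns a violated comb or certifies that every violated comb has more than $k$ teeth of positive weight. Consequently, for every fixed positive integer $q$, exact comb separation takes polynomial time on points $x\in\SEP(n)$ with planar support and $qx$ integral.
\end{theorem}

The first statement allows any number of teeth of weight zero and any amount of violation. Already for $k=0$ it extends the guarantee of Fleischer and Tardos, which requires a zero residual as well.

\begin{theorem}\label{thm:extreme}
Deciding whether a half-integral extreme point of $\SEP(n)$ violates a comb inequality is NP-complete.
\end{theorem}

The first two theorems rest on one observation. In the planar dual, a violated comb yields an odd cycle of cost less than one, formed from edges and dominoes~\cite{Let00}. Conversely, such a cycle yields a violated comb if its teeth are disjoint. Suppose instead that the cycle runs through one of its own teeth. It can then be split into two odd cycles. If that tooth has weight zero, their total cost exceeds the original cost by exactly one, so one of them still costs less than one. This gives Theorem~\ref{thm:algorithm}.

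If the tooth has positive weight, the split can incur a further loss, and both new cycles may cost at least one. We build a gadget, called a \emph{gate}, in which this happens. A gate acts as a crossing that a violated comb may traverse in either direction, but not in both. Placing a gate at every crossing of a drawn graph turns comb separation into the search for a path that does not cross itself. A potential function excludes all paths that turn at a crossing. To exclude all other combs, we fill the faces with a mesh whose short cycles can be listed.

Theorem~\ref{thm:extreme} is independent of these arguments. We modify the points of~\cite{FD26} with a gadget that fixes the values of two edges and does not affect the existence of a violated comb.

\subsection{Corollaries and consequences}

\begin{corollary}\label{cor:minor}
Let $\mathcal G$ be a minor-closed class of graphs. For points of $\SEP(n)$ with support graph in $\mathcal G$, exact comb separation takes polynomial time if $\mathcal G$ has bounded treewidth, and is NP-hard otherwise.
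\end{corollary}

\begin{proof}
A minor-closed class of unbounded treewidth contains every planar graph~\cite{RS86}, so Theorem~\ref{thm:planar} applies.

For bounded treewidth, compute a tree decomposition of bounded width~\cite{Bod96} and use dynamic programming. By~\eqref{eq:weight} and~\eqref{eq:slack}, every tooth of a violated comb has cut value less than four. It is thus connected, and the bags meeting it form a subtree. A state at a bag records which of its vertices lie in the handle and how they are distributed among teeth. It also records whether each of these teeth has already met $H$ and $V\setminus H$, and the parity of the number of completed teeth. There are boundedly many states. The coefficient of an edge in~\eqref{eq:comb} is determined at any bag containing both its ends, and each completed tooth contributes $-3$. We can therefore minimize $x(\delta(H))+\sum_ix(\delta(T_i))-3p$ over odd $p$. The minimum is less than one exactly when a comb is violated.
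\end{proof}

Table~\ref{tab:summary} summarizes the resulting classification.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Support graph & Fixed denominator $q$ & Arbitrary denominator\\
\midrule
Bounded treewidth & Polynomial (Corollary~\ref{cor:minor}) & Polynomial (Corollary~\ref{cor:minor})\\
Planar & Polynomial (Theorem~\ref{thm:algorithm}) & NP-hard (Theorem~\ref{thm:planar})\\
Arbitrary & NP-hard for $q=2$~\cite{FD26} & NP-hard~\cite{FD26}\\
\bottomrule
\end{tabular}
\caption{Complexity of exact comb separation on $\SEP(n)$.}
\label{tab:summary}
\end{table}

For a graph $G$ on $n$ vertices, let $\CP(G)$ consist of the points of $\SEP(n)$ that are supported on $G$ and satisfy all comb inequalities.

\begin{corollary}\label{cor:optimization}
Optimizing a linear function over $\CP(G)$ is NP-hard under Turing reductions, even when $G$ is planar.
\end{corollary}

\begin{proof}
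The inequalities defining $\CP(G)$ have polynomial encoding length. An optimization oracle therefore decides membership in $\CP(G)$ in polynomial time~\cite[Theorem~6.4.9]{GLS93}. Apply this to the points of Theorem~\ref{thm:planar}, with $G=G^*$.
\end{proof}

By the same equivalence and~\cite{Let00}, one can optimize in polynomial time over the domino-parity relaxation of a planar graph. That relaxation is contained in $\CP(G)$, so in the plane the stronger bound is the tractable one.

\begin{corollary}\label{cor:optimum}
Comb separation is NP-hard even when the input consists of a metric TSP instance and the unique optimal solution of its subtour relaxation.
\end{corollary}

\begin{proof}
An extreme point $x$ of $\SEP(n)$ has polynomially many tight sets, which can be listed in polynomial time~\cite{NNI97}. Let $c$ be the sum of the incidence vectors of their cuts and of the unit vectors of the edges with $x_e=0$. Then $x$ is the unique minimizer of $c$ over $\SEP(n)$. Adding $\max_ec_e$ to every entry makes $c$ a metric and changes the objective by a constant. Now apply Theorem~\ref{thm:extreme}.
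\end{proof}

\section{Proof details}\label{sec:proofs}

\subsection{Violated combs in the planar dual}\label{sec:dual}

This subsection restates the dual description of Letchford~\cite{Let00} in the form we need. Let $x\in\SEP(n)$ have planar support. Embed $G^*$ in the sphere and let $D$ be its dual. We call the vertices of $D$ \emph{nodes}, identify the faces of $D$ with the vertices of $G^*$, and regard $x_e$ as the \emph{length} of the edge $e$ in $D$. The cuts of $G^*$ are the edge sets of $D$ with even degree at every node. The constraints~\eqref{eq:sep} say that every face of $D$ has length two and every cycle has length at least two.

A \emph{theta} consists of three internally disjoint paths of $D$, its \emph{arcs}, between two distinct nodes, its \emph{poles}. It divides the sphere into three open regions, and hence divides $V$ into three \emph{parts}. Any two of the parts form a domino whose semicut is the arc between them. The weight of this domino is $w(\theta)=x(\theta)-3$, whichever two parts are chosen.

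We consider walks made of two kinds of \emph{steps}. A \emph{plain step} traverses an edge $e$ at cost $x_e$. A \emph{theta step} joins the poles of a theta $\theta$ at cost $w(\theta)$. A walk is \emph{odd} if it has an odd number of theta steps. A \emph{cycle of steps} is a closed walk in which the steps meet at distinct nodes. Every odd closed walk contains an odd cycle of steps.

\begin{lemma}\label{lem:dual}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $R$ is a path of $D$ between the poles of a theta $\theta$, then $w(\theta)\ge1-x(R)$.
\item If a comb is violated, there is an odd cycle of steps of cost less than one whose theta steps correspond to distinct teeth of the comb. Each of these teeth is the union of two parts of its theta.
\item Suppose that an odd closed walk has cost less than one, and that two parts of each of its thetas can be chosen so that their unions are pairwise disjoint. Then these unions are the teeth of a violated comb, which can be found in polynomial time.
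\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose an arc $P\ne R$. The symmetric difference of $P$ and $R$ contains a cycle, and the other two arcs form a cycle. Hence $x(\theta)+x(R)\ge4$.

(b) Every tooth has weight less than one. By~\eqref{eq:weight}, each of its three parts has cut value less than four and is connected. Any two parts are adjacent, since two nonadjacent parts would give weight at least one. The cuts of the three parts are therefore cycles of $D$. Their union is a plane graph with three faces, each bounded by a cycle, and so is a theta.

The set $\delta(H)$ has even degrees in $D$, and is the disjoint union of the semicuts and the residual edges. Replace each semicut, which is an arc, by its theta step. All degrees remain even, so the steps decompose into cycles. Their total cost is $r+\sum_iw_i<1$, and one of the cycles is odd.

(c) Let $(A_i,B_i)$, $1\le i\le p$, be the chosen dominoes, with weights $w_i$, and let $F$ be the multiset of plain steps. The sum modulo two of $F$ and the semicuts has even degrees, so it is a cut $\delta(H)$ of $G^*$. By~(a), $x(A_i,B_i)\ge1-w_i>x(F)$. Some edge of $E(A_i,B_i)$ is thus outside $F$. The semicuts are disjoint, so this edge lies in $\delta(H)$, and $A_i\cup B_i$ meets both $H$ and its complement. The left side of~\eqref{eq:comb} is at most $x(F)+\sum_i(w_i+3)<3p+1$. This also shows that $p\ne1$.
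\end{proof}

\subsection{From 3-SAT to a noncrossing path}\label{sec:drawing}

Kratochv\'il, Lubiw and Ne\v{s}et\v{r}il~\cite{KLN91} proved that finding a noncrossing path in a drawn graph is NP-complete. We need a version in which all candidate paths have the same number of edges, so we give a direct proof. In a \emph{drawing}, edges are simple curves in general position with finitely many crossings. A path is \emph{noncrossing} if no two of its edges cross.

\begin{lemma}\label{lem:drawing}
From a 3-SAT formula $\Phi$ one can construct in polynomial time a drawing $\Gamma$ of an acyclic digraph, with a source and a sink on the outer face, such that:
\begin{enumerate}[label=(\roman*)]
\item every edge lies on a directed source--sink path, and all such paths have the same number of edges;
\item some directed source--sink path is noncrossing if and only if $\Phi$ is satisfiable.
\end{enumerate}
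\end{lemma}

\begin{proof}
Take an array of square cells with a row for each variable $X_i$ and a column for each clause. On every side shared by two horizontally adjacent cells, place two small disjoint discs numbered $0$ and $1$.

Each column carries three \emph{lanes}, one for each literal of its clause. The lanes share a node at the bottom of the column and a node at the top. Each lane has its own node on every horizontal side between two cells of the column. In row $i$, a lane has two parallel edges labelled $0$ and $1$, except that we omit an edge if its label, as a value of $X_i$, falsifies the literal of the lane.

Draw an edge with label $b$ inside its cell, except that it enters disc $b$ on the right side of the cell and disc $1-b$ on the left side, when these exist. It avoids all other discs. Inside a disc, make every curve from the left cell cross every curve from the right cell. Edges of the same cell may cross one another. A cell has at most six edges, so a bounded number of crossings per cell suffices. Direct odd columns upward and even columns downward, and join the end of each column to the start of the next by an uncrossed edge outside the array. The source is the start of the first column and the sink is the end of the last.

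Property~(i) is immediate. A directed source--sink path chooses one lane in each column and one edge in each cell. Two of its edges cross exactly when they lie in horizontally adjacent cells and have different labels. A noncrossing path therefore gives each variable a single value and selects a true literal in every clause. Conversely, a satisfying assignment gives such a path.
\end{proof}

\subsection{From the drawing to a weighted graph}\label{sec:construction}

We construct the dual graph $D$ directly. Its lengths depend on a small number $\eps>0$, fixed at the end of this subsection. Setting $\eps=0$ gives the \emph{nominal} lengths $\bar x_e\in\{0,\frac12,1\}$. An edge of nominal length $\frac12$ is a \emph{half edge}. The gadgets are shown in Fig.~\ref{fig:gadgets}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95,
 main/.style={circle,draw,fill=black,inner sep=1.6pt},
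 aux/.style={circle,draw,fill=white,inner sep=1.4pt},
 short/.style={densely dotted,thick},
 chain/.style={double,double distance=2pt}]
\begin{scope}[shift={(-6.2,0)}]
 \draw[line width=1.6pt] (0,0)--(2,0);
 \draw (0,0)--(1,.7)--(2,0)--(1,-.7)--cycle;
 \node[main] at (0,0) {}; \node[main] at (2,0) {};
 \node[aux] at (1,.7) {}; \node[aux] at (1,-.7) {};
 \node at (1,-2.6) {(a) Link};
\end{scope}
\begin{scope}[shift={(-.9,0)}]
 \draw[chain] (-2.4,0)--(2.4,0);
 \draw[chain] (0,1.5)--(0,2.1); \draw[chain] (0,-1.5)--(0,-2.1);
 \foreach \a in {-1.7,0,1.7}{
  \draw[short] (0,1.5)--(\a,0); \draw (\a,0)--(0,-1.5);
  \node[main] at (\a,0) {};
  \node[main] at (\a/2,.75) {}; \node[aux] at (\a/2,-.75) {};}
 \node[main,label=right:$s$] at (0,1.5) {};
 \node[main,label=right:$t$] at (0,-1.5) {};
 \node at (-1.9,.3) {$z_1$}; \node at (.3,.3) {$z_2$}; \node at (1.9,.3) {$z_3$};
 \node at (0,-2.6) {(b) Gate};
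\end{scope}
\begin{scope}[shift={(2.9,-1.3)},xscale=.58]
 \draw (1,0)--(4,0); \draw[short] (4,0)--(8,0);
 \draw (0,1)--(9,1); \draw (0,1.8)--(9,1.8);
 \foreach \i in {0,...,9}{\draw (\i,1)--(\i,1.8);}
 \foreach \i in {0,2,4,6,8}{\draw (\i,1.8)--(4.5,3.1);}
 \draw (0,1)--(1,0)--(2,1); \draw (3,1)--(4,0)--(5,1); \draw (7,1)--(8,0)--(9,1);
 \foreach \i in {0,...,9}{\node[aux] at (\i,1) {}; \node[aux] at (\i,1.8) {};}
 \node[aux,label=above:$o$] at (4.5,3.1) {};
 \node[aux,label=below:$v_1$] at (1,0) {};
 \node[main,label=below:$v_2$] at (4,0) {};
 \node[main,label=below:$v_3$] at (8,0) {};
 \node at (9.8,1) {$Q$}; \node at (9.8,1.8) {$Q'$};
 \node at (4.5,-1.3) {(c) Part of a filled face};
\end{scope}
\end{tikzpicture}
\caption{Gadgets in the dual graph $D$. Thick, thin and dotted edges have nominal lengths $1$, $\frac12$ and $0$. Double lines are chains of links. Main nodes are black. The owner of the gate in~(b) runs vertically and the crossing curve runs horizontally.}
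\label{fig:gadgets}
\end{figure}

\subsubsection{Links and gates}

A \emph{link} is a theta made of a \emph{direct edge} of length one and two \emph{side paths}, one on each side of the direct edge. Each side path has two edges of length $\frac12$. A link has weight zero and encloses two triangular faces of length two. A \emph{chain} consists of four or five links in series.

A \emph{gate} consists of a theta and two chains. The theta has poles $s,t$ and three arcs of four edges each, with midpoints $z_1,z_2,z_3$ from left to right. Its two bounded regions are the \emph{inner regions} of the gate. They contain \emph{inner chains} of four links, one from $z_1$ to $z_2$ and one from $z_2$ to $z_3$.

At each crossing of $\Gamma$, declare one of the two edges to be the \emph{owner}, and replace a small neighbourhood of the crossing by a gate. The owner enters and leaves at the poles. The other curve enters and leaves at $z_1$ and $z_3$, and follows the inner chains. Insert \emph{extra gates} on the edges of $\Gamma$, with nothing attached to $z_1$ or $z_3$ from outside, until all edges own the same positive number of gates.

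\subsubsection{Potentials, classes and lengths}

Consider a point on an edge of $\Gamma$. By Lemma~\ref{lem:drawing}(i), the number of gates passed as owner on the way from the source to this point does not depend on the directed path taken. Define the \emph{potential} $\varphi$ of the point as $6\eps$ times this number, and let $\Lambda$ be the potential of the sink. This gives potentials to the nodes of $\Gamma$ and to the poles of all gates. At a crossing, the nodes $z_1,z_2,z_3$ receive the potential of the crossing curve. In an extra gate, they receive the potential of the first pole.

The potentials of the poles of a gate are consecutive multiples of $6\eps$, so $\varphi(z_i)$ is not strictly between them. We can therefore name the poles so that
\begin{equation}\label{eq:alpha}
 |\varphi(s)-\varphi(z_i)|=\alpha,\qquad |\varphi(t)-\varphi(z_i)|=\alpha+6\eps
\end{equation}
for some $\alpha\ge0$ depending on the gate. The two-edge paths from $s$ to the $z_i$ are the \emph{short paths}. Their edges, the \emph{short edges}, have length $\alpha/2+\eps$. The middle node of a short path receives the average potential of its ends. The two-edge paths from the $z_i$ to $t$ are the \emph{long paths}, and their edges have length $(1-\alpha)/2$. Each arc has length $1+2\eps$, so the theta of a gate has weight $6\eps$.

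Next we assign \emph{classes}. The sink and all poles $t$ have class one. The other nodes of $\Gamma$ and all nodes on short paths have class zero. Replace each remaining piece of a curve of $\Gamma$ by a chain, with four links if its ends have the same class and five otherwise. Along every chain, the poles of the links have alternating classes and a common potential. Finally, join the sink to the source through the outer face by the \emph{closing path}, which has two edges of length $(1-\Lambda-\eps)/2$.

We call the resulting simple plane graph the \emph{skeleton}. The side paths, the long paths and the closing path are its \emph{unit paths}. All nodes of the skeleton other than the middle nodes of unit paths are \emph{main nodes}. Every main node has a class and a potential. The following properties hold by construction and~\eqref{eq:alpha}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:free} The poles of a link or gate have opposite classes, and its weight equals the difference of their potentials in absolute value. The ends of a short edge have the same class, and its length exceeds the absolute difference of their potentials by $\eps$.
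\item\label{p:unit} A unit path has two edges of equal length and total length $\lambda\le1$. Its ends $u,u'$ have opposite classes. Unless it is the closing path, $|\varphi(u)-\varphi(u')|\ge1-\lambda$.
\end{enumerate}

The skeleton is 2-connected. Indeed, by acyclicity and Lemma~\ref{lem:drawing}(i), the graph $\Gamma$ with an added sink--source edge remains connected after any one node or edge is deleted. Deleting a node of the skeleton either deletes a node of $\Gamma$ or interrupts at most one curve, and leaves every other node attached to some remaining node of $\Gamma$. Every face of the skeleton is therefore bounded by a cycle.

\subsubsection{Filling the faces}

We keep the triangular faces of the links and fill every other face, including the outer one. Let $v_1\cdots v_\ell$ be its boundary cycle. This cycle consists of short edges and whole unit paths, so it has an even number of half edges.

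Inside the face, draw a cycle $Q$ through new nodes
\[
 a_1,b_1,c_1,(d_1),\ a_2,b_2,c_2,(d_2),\ \dots,\ a_\ell,b_\ell,c_\ell,(d_\ell),
\]
where $d_i$ is present exactly when $v_iv_{i+1}$ is a short edge. The number of nodes of $Q$ is $4\ell$ minus the number of boundary half edges, and hence is even. Join $v_i$ to $a_i$ and to $c_i$. Inside $Q$, draw a copy $Q'$ of $Q$ and join corresponding nodes. Inside $Q'$, add a node $o$ adjacent to every second node of $Q'$. Give all new edges nominal length $\frac12$. This completes the graph $D$.

Each \emph{new face} is bounded by four half edges and at most one short edge, so it has nominal length two. It contains at most one edge of the skeleton, and no skeleton nodes other than the ends of that edge or a single $v_i$. Each new node has at most one neighbour in the skeleton. The graph $D$ is simple, and any two of its faces share at most one edge.

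It remains to choose the actual lengths of the new edges so that every new face has length exactly two. Within one filled face, consider the graph in which two new faces are adjacent if they share a new edge. This graph is connected, and the three faces around $b_1$ form a triangle in it. Every new face therefore lies on an odd closed walk of this graph, of linear length. Adding $\tau/2,-\tau/2,\dots,\tau/2$ in turn to the edges crossed by the walk changes the length of that face by $\tau$ and of no other face. Starting from the nominal lengths on the new edges, we correct each face in this way.

The resulting lengths have the form $x=\bar x+\eps y$, where the entries of $y$ are polynomially bounded multiples of $\frac14$ and do not depend on $\eps$. Let $N$ be the number of nodes of $D$. Choose $1/\eps$ to be a polynomially bounded integer such that
\begin{equation}\label{eq:small}
 \sum_e|x_e-\bar x_e|<\frac1{2N}.
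\end{equation}
All lengths are then positive. Let $G^*$ be the dual of $D$, and extend $x$ by zero to the complete graph on the faces of $D$. The graph $G^*$ is simple and planar, and has maximum degree five. The coordinates of $x$ have common denominator $4/\eps$.

\subsection{Correctness of the reduction}\label{sec:correct}

\subsubsection{Classification of short cycles and light thetas}

Call a cycle of $D$ \emph{critical} if its nominal length is two.

\begin{lemma}\label{lem:cycles}
Every cycle of $D$ has an integer nominal length of at least two. The critical cycles are the new faces, the three cycles of each link, and the three cycles of the theta of each gate. Consequently, $x\in\SEP(n)$.
\end{lemma}

\begin{proof}
A cycle is a sum modulo two of faces. Every face has nominal length two and $2\bar x$ is integral, so the nominal length of a cycle is an integer.

A cycle of the skeleton that lies in no single link and in no single gate theta traverses a whole chain. It thus has nominal length at least four. The other cycles of the skeleton have nominal length two.

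Now let a cycle of nominal length at most two contain a new node. It has at most four half edges. If it avoids the skeleton, it lies in the bipartite graph formed by some $Q$, $Q'$ and $o$. All four-cycles of that graph are faces, because $Q$ has more than four nodes.

Otherwise the cycle contains an \emph{excursion}, that is, a path or cycle that begins and ends on the skeleton and whose other nodes are new. An excursion has at least three edges, so there is only one. An excursion that visits $Q'$ has at least five edges. Ours therefore runs along $Q$, and is one of
\[
 v_ia_ib_ic_iv_i,\qquad v_ic_ia_{i+1}v_{i+1},\qquad v_ic_id_ia_{i+1}v_{i+1}.
\]
The first is a face. In the other two cases, the cycle is completed by a skeleton path from $v_i$ to $v_{i+1}$ of nominal length at most $\bar x_{v_iv_{i+1}}\le\frac12$. This path is the edge $v_iv_{i+1}$, since otherwise the two would form a skeleton cycle of nominal length at most one. The cycle is again a face.

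All faces have actual length two. So do the cycles of a link, and the cycles of a gate theta have length $2+4\eps$. Every other cycle has nominal length at least three, and length greater than two by~\eqref{eq:small}. Hence $x$ satisfies~\eqref{eq:sep}.
\end{proof}

\begin{lemma}\label{lem:thetas}
A theta of nominal weight at most one is of one of the following kinds:
\begin{enumerate}[label=(\roman*)]
\item a link or the theta of a gate;
\item a theta of nominal weight $1-\bar x_e$, one of whose arcs is a single half edge or short edge $e$;
\item a theta whose arcs have nominal lengths $1,1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nominal lengths of the arcs are multiples of $\frac12$ with sum at most four. By Lemma~\ref{lem:cycles}, any two of them add up to an integer of at least two. The possibilities are
\[
 (1,1,1),\qquad(\tfrac12,\tfrac32,\tfrac32),\qquad(0,2,2),\qquad(1,1,2).
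\]
In the first three cases, the first arc lies on two critical cycles whose union is the theta. If this arc is a single half edge or short edge, we obtain~(ii). Otherwise it is a direct edge or has at least two edges. A new face contains no direct edge and shares at most one edge with any other critical cycle, so neither cycle is a new face. Distinct links and gate thetas are edge-disjoint, so both cycles belong to the same one. This is~(i).
\end{proof}

We say that a theta of kind~(ii) runs \emph{along} $e$. By Lemma~\ref{lem:dual}(a), its actual weight is at least $1-x_e$.

\subsubsection{Odd cycles of cost less than one}

Call a step \emph{free} if its nominal cost is zero. By Lemma~\ref{lem:thetas}, the free steps are the links, the gate thetas, and the plain steps on short edges. They join main nodes. By~\ref{p:free}, a walk of free steps is odd exactly when its ends have opposite classes, and its cost is at least the absolute difference of their potentials.

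For a directed source--sink path $\gamma$ of $\Gamma$, let $\Pi(\gamma)$ be the path of steps formed by the links on its curves and the thetas of the gates that its edges own. It has cost $\Lambda$. It is odd, because the source and the sink have opposite classes.

\begin{lemma}\label{lem:cheap}
Every odd cycle of steps of cost less than one consists of two plain steps on the closing path and a path $\Pi(\gamma)$.
\end{lemma}

\begin{proof}
Let $Z$ be such a cycle. It has at most $N$ steps. By~\eqref{eq:small}, its nominal cost is less than $\frac32$, and hence at most one. A closed walk of free steps is not odd, so $Z$ has either one or two steps that are not free.

Suppose first that it has exactly one. Both ends of this step meet free steps and are main nodes. No half edge joins two main nodes, which leaves three possibilities. Each gives a contradiction.
\begin{itemize}
\item The step is a plain step on a direct edge. It then costs one.
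\item The step is a theta along a short edge $e$. One end of $e$ is the middle node of a short path. The other step of $Z$ at that node is free, so it is a plain step on one of the two edges of this path. Both have length $x_e$, and $Z$ costs at least $(1-x_e)+x_e=1$.
\item The step is a theta of kind~(iii). Its poles divide a critical cycle into two paths of nominal length one. This cycle is not a new face, on which any two skeleton nodes are joined by an edge of nominal length at most $\frac12$. If it lies in a link, the poles are those of the link. If it lies in a gate theta, one pole is $t$, because the other main nodes of the cycle lie on a subpath of nominal length zero. In both cases the poles have opposite classes. The rest of $Z$ is then odd, so $Z$ is not odd.
\end{itemize}

Thus $Z$ has two steps of nominal cost $\frac12$, each a plain step on a half edge or a theta along one. Every half edge has an end that is not a main node, and no free step meets such a node. The two steps therefore meet at a node $m$ that is not main. Let $u,u'$ be their other ends. If $u=u'$, then $Z$ consists of a plain step on an edge $e$ and a theta along $e$, and costs at least one. Hence $u\ne u'$, and the rest of $Z$ is a path $\Pi$ of free steps between the main nodes $u$ and $u'$.

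A new node has at most one neighbour in the skeleton, so $umu'$ is a unit path. Let $\lambda$ be its length. By~\ref{p:unit}, the path $\Pi$ is odd, so the two steps at $m$ are both plain or both thetas. Two thetas would cost at least $2-\lambda\ge1$. Both steps are therefore plain, and
\[
 |\varphi(u)-\varphi(u')|\le\operatorname{cost}(\Pi)<1-\lambda .
\]
By~\ref{p:unit}, the unit path is the closing path. So $\Pi$ joins the source to the sink and costs less than $\Lambda+\eps$.

Orient $\Pi$ from the source to the sink, so that its total gain in potential is $\Lambda$. Each step costs at least its gain. A short edge costs at least $\eps$ more than its gain, and a gate traversed against the direction of its owner costs $12\eps$ more. Neither occurs in $\Pi$. Without short edges, $\Pi$ cannot pass from one curve to the other at a gate, so it follows a path of $\Gamma$. Every edge of $\Gamma$ owns a gate, so this path is directed.
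\end{proof}

\subsubsection{Both directions and NP membership}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
The point $x$ is constructed from $\Phi$ in polynomial time. By Section~\ref{sec:construction} and Lemma~\ref{lem:cycles}, it satisfies the restrictions of the theorem.

Suppose that $\Phi$ is satisfiable, and let $\gamma$ be a noncrossing directed source--sink path. Together with the closing path, $\Pi(\gamma)$ forms an odd closed walk of cost $1-\eps$. For each of its links, take the two triangular faces as a tooth. For each of its gates, take the faces in the two inner regions. Two of these sets can overlap only if one is a link of an inner chain and the other comes from the gate containing that chain. This would be a crossing between two edges of $\gamma$. The sets are thus disjoint, and Lemma~\ref{lem:dual}(c) gives a violated comb.

Conversely, suppose that a comb is violated. By Lemmas~\ref{lem:dual}(b) and~\ref{lem:cheap}, there is a directed source--sink path $\gamma$ such that the thetas of $\Pi(\gamma)$ correspond to distinct teeth. Assume that two edges of $\gamma$ cross. Then $\Pi(\gamma)$ contains the theta of a gate and the links of both its inner chains. The tooth of the gate is a union of two of its three parts, so it contains a whole inner region. In particular, it contains both triangular faces of some link of $\Pi(\gamma)$. The tooth of that link is also a union of two of its three parts, so it contains one of these triangular faces. This contradicts the disjointness of the teeth. Hence $\gamma$ is noncrossing, and $\Phi$ is satisfiable by Lemma~\ref{lem:drawing}.

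A violated comb is a certificate that can be checked in polynomial time, so the problem is in $\NP$.
\end{proof}

\subsection{Uncrossing teeth of weight zero}\label{sec:algorithm}

We now prove Theorem~\ref{thm:algorithm}. In this subsection, $x$ is an arbitrary point of $\SEP(n)$ with planar support, and $D$ is the dual of $G^*$. Fleischer and Tardos~\cite{FT99} also exploit the way tight sets cross. The argument here works directly with cycles of steps, which lets it handle a positive residual and additional teeth of positive weight.

\begin{lemma}\label{lem:nested}
Let $\theta$ and $\theta'$ be thetas of weight zero. If a pole of $\theta'$ lies in the open region of $\theta$ corresponding to a part $X$, then two of the three parts of $\theta'$ are contained in $X$.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2,Y_3$ be the parts of $\theta'$. Each arc of $\theta'$ has an edge at the given pole, and the faces on both sides of that edge belong to $X$. Thus each $E(Y_i,Y_j)$ contains a positive edge inside $X$. In particular, every $Y_i$ meets $X$.

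Suppose that at least two of the $Y_i$ are not contained in $X$, and let $Y$ be any part not contained in $X$. The four sets $X\cap Y$, $X\setminus Y$, $Y\setminus X$ and $V\setminus(X\cup Y)$ are nonempty. Since $X$ and $Y$ are tight, submodularity of the cut function shows that all four are tight. Applying~\eqref{eq:weight} to two dominoes of weight zero gives
\[
 x(Y\cap X,\,Y\setminus X)=1,\qquad x\bigl(Y\setminus X,\,V\setminus(X\cup Y)\bigr)=1 .
\]
If no $Y_i$ is contained in $X$, the first equation gives $x(\delta(X))\ge3$, which is impossible. So we may assume $Y_3\subseteq X$. The second equation for $Y=Y_1$ then reads $x(Y_1\setminus X,Y_2\setminus X)=1$. As $x(Y_1,Y_2)=1$, no positive edge of $E(Y_1,Y_2)$ lies inside $X$, a contradiction.
\end{proof}

Let $\cA$ be a family of dominoes with weights in $(0,1)$ and pairwise disjoint teeth. The following steps are \emph{admissible} for $\cA$:
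\begin{itemize}
\item all plain steps;
\item the thetas of the dominoes in $\cA$;
\item the thetas of the dominoes of weight zero whose tooth is disjoint from all teeth of $\cA$.
\end{itemize}
Each admissible theta step comes with the tooth of its domino, which we call its \emph{initial tooth}.

\begin{lemma}\label{lem:uncross}
Among the odd closed walks of admissible steps with cost less than one, let $Z$ be a cycle with the fewest theta steps. Then a violated comb can be obtained from $Z$ in polynomial time.
\end{lemma}

\begin{proof}
Let $Z$ have $p$ theta steps. By Lemma~\ref{lem:dual}(a), $p\ge3$. Fix a theta step $\theta$ of weight zero, with poles $s$ and $t$. The rest of $Z$ is a path from $t$ to $s$. Call a node $z$ of this path \emph{interior} if both the subpath $Z_1$ from $t$ to $z$ and the subpath $Z_2$ from $z$ to $s$ contain a theta step. The interior nodes form a nonempty subpath, and every theta step other than $\theta$ has an interior pole.

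We first show that no interior node $z$ lies on $\theta$. Suppose that $z$ lies on the arc $P$, which has length one. Let $Z_i$ have $p_i\ge1$ theta steps. Since $p_1+p_2=p-1$, these numbers have the same parity.
\begin{itemize}
\item If both are odd, close $Z_1$ by plain steps along $P$ from $z$ to $t$. Close $Z_2$ by plain steps along $P$ from $s$ to $z$.
\item If both are even, close $Z_1$ by plain steps along $P$ from $z$ to $s$, followed by $\theta$. Close $Z_2$ by $\theta$, followed by plain steps along $P$ from $t$ to $z$.
\end{itemize}
In either case we obtain two odd closed walks of admissible steps, each with fewer than $p$ theta steps. Their total cost is $\operatorname{cost}(Z)+1<2$, so one of them contradicts the choice of $Z$.

Every interior node therefore lies in an open region of $\theta$. Let $\theta'$ be another theta step of $Z$, with an interior pole in the region of the part $X$. We claim that two parts of $\theta'$ lie in $X$. If $w(\theta')=0$, this is Lemma~\ref{lem:nested}. Otherwise $\theta'$ comes from $\cA$, and its initial tooth lies in the part $X_0$ complementary to the initial tooth of $\theta$. Every arc of $\theta'$ borders this tooth, so $\theta'$ lies in the closure of the region of $X_0$. Hence $X=X_0$, which proves the claim.

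The claim implies that $\theta'$ lies in the closure of the region of $X$. A plain step between two interior nodes also stays in one region. All interior nodes thus lie in the same open region of $\theta$, whose part we denote by $C(\theta)$. It contains two parts of every other theta step of $Z$, and it contains the initial tooth of every step of $Z$ that comes from $\cA$.

Give each step from $\cA$ its initial tooth, and give each step $\theta$ of weight zero the tooth $V\setminus C(\theta)$. It remains to check disjointness for two steps $\theta,\theta'$ of weight zero. Two parts of $\theta'$ lie in $C(\theta)$, so its third part $Y$ contains $V\setminus C(\theta)$, which is a union of two parts of $\theta$. The set $C(\theta')$ also contains two of the three parts of $\theta$. It therefore meets $Y$, and equals $Y$. Thus $V\setminus C(\theta)\subseteq C(\theta')$, and the two teeth are disjoint. Lemma~\ref{lem:dual}(c) now gives a violated comb.
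\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
The cuts of value less than four, which is twice the minimum cut value, can be listed in polynomial time~\cite{NNI97}. By~\eqref{eq:weight}, we can therefore list all dominoes of weight less than one.

Enumerate all families $\cA$ as above with at most $k$ members. For each family, and each odd $p$ up to the number of nodes of $D$, compute a cheapest closed walk of admissible steps with exactly $p$ theta steps. This is a shortest-path computation in $p+1$ copies of the node set. If some such walk costs less than one, take the least such $p$, extract an odd cycle from the walk, and apply Lemma~\ref{lem:uncross}.

Suppose that a violated comb has at most $k$ teeth of positive weight, and let $\cA$ consist of their dominoes. The cycle given by Lemma~\ref{lem:dual}(b) is admissible for $\cA$, so the algorithm returns a violated comb.

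If $qx$ is integral, every positive weight is at least $1/q$ by~\eqref{eq:weight}. By~\eqref{eq:slack}, a violated comb then has at most $q-1$ teeth of positive weight. Taking $k=q-1$ gives an exact separation algorithm.
\end{proof}

\subsection{Extreme points}\label{sec:extreme}

\subsubsection{The half-integral points of Finet and Drouin-Touchette}

A \emph{ladder} has vertices $a_i,b_i$ for $i=1,2,3$. Its three \emph{rungs} $a_ib_i$ have value one, and the edges of the paths $a_1a_2a_3$ and $b_1b_2b_3$ have value $\frac12$. Each of its four \emph{ports} $a_1,a_3,b_1,b_3$ has one outside edge, of value $\frac12$. A union of consecutive rungs is tight. A \emph{prism} consists of two cycles of equal length, with \emph{cross edges} joining corresponding vertices and value $\frac12$ on every edge. The \emph{rooted} version of a vertex set is obtained by contracting all other vertices to one root. For a handle $H$, the \emph{colour} $h(v)$ is $1$ if $v\in H$ and $0$ otherwise.

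From a 3-SAT formula $\Phi$, Finet and Drouin-Touchette~\cite[Section~3.3]{FD26} construct in polynomial time a half-integral point $x\in\SEP(n)$. We use it without their final modification for nonplanarity. They prove the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:structure} The support consists of disjoint ladders and prisms, and a perfect matching between ports and prism vertices. For every prism, there is a ladder whose ports $a_1$ and $a_3$ are both matched to it. The ports assigned to a prism may be matched to its vertices in any order.
\item\label{f:tight} Every tight set, or its complement, is a single prism vertex or lies in a ladder.
\item\label{f:rooted} The rooted ladder lies in $\SEP(7)$ and violates no comb.
\item\label{f:relation} Suppose that the edges of a ladder cut by $H$ are exactly the semicuts of some disjoint teeth of weight zero inside it. Then $h(a_1)+h(b_3)=h(a_3)+h(b_1)$, and the number of these teeth has the parity of $h(a_1)+h(b_3)$.
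\item\label{f:sat} The point $x$ violates a comb if and only if $\Phi$ is satisfiable. Every tooth of a violated comb lies in a ladder.
\end{enumerate}
At any half-integral point of $\SEP(n)$, all cut values are integers. By~\eqref{eq:slack}, a violated comb then has zero residual and only teeth of weight zero.

\subsubsection{A rigid block}

In each prism, pair every cycle edge with the corresponding edge of the other cycle, and pair the cross edges arbitrarily. At most one cross edge remains unpaired. By~\ref{f:structure}, we may assume that its ends are matched to the ports $a_1$ and $a_3$ of one ladder.

Replace each pair $cd,c'd'$ of vertex-disjoint edges by a \emph{block}, consisting of two new ladders $U,U'$ and two new vertices $v,v'$. Join $v$ to $v'$ by an edge of value one. Attach the ports of $U$ by the edges
\[
 ca_1,\qquad a_3v,\qquad vb_1,\qquad b_3d,
\]
each of value $\frac12$. Attach $U'$ to $c',v',d'$ in the same way. The resulting half-integral point $x'$ satisfies the degree equations.

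In the rooted block with root $\rho$, the five sets $\{\rho\},U,\{v\},\{v'\},U'$ form a \emph{ring}, with total value one between consecutive sets. A \emph{ring tooth} is a domino whose three parts are intervals of this ring. Its semicut consists of the edges between two consecutive sets, and its tooth contains both of them.

\begin{lemma}\label{lem:block}
The rooted block satisfies the subtour elimination constraints and violates no comb. Each of its dominoes of weight zero is a ring tooth, or has two parts inside $U$, or has two parts inside $U'$.
\end{lemma}

\begin{proof}
A nonempty proper union of sets of the ring has cut value at least two, with equality only for intervals. Suppose that $S$ splits $U$; the case of $U'$ is symmetric. If $\rho$ and $v$ are on the same side of $S$, the edges meeting $U$ contribute at least two by~\ref{f:rooted}. In that case $S$ can be tight only if $S$ or its complement lies in $U$.

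If $\rho$ and $v$ are on opposite sides, the other edges of the ring contribute at least one. The paths $\rho a_1a_2a_3v$ and $\rho b_3b_2b_1v$ contribute at least $\frac12$ each. Equality throughout would require each path to be cut once and no rung to be cut. The two paths meet the rungs in opposite orders, so $U$ would not be split. Hence the cut has value greater than two.

This proves the subtour elimination constraints. If one part of a domino of weight zero splits $U$, then at least two do. Each of these lies in $U$ or has its complement in $U$, so two parts lie in $U$. This proves the last statement.

Now suppose that a comb is violated. Consider a tooth that has two of its three parts in $U$ but is not contained in $U$. Everything outside $U$ then lies in one half of this tooth, and all other teeth lie in $U$. Contracting the outside of $U$ gives a violated comb in the rooted ladder, contrary to~\ref{f:rooted}. Every tooth is therefore a ring tooth or lies in $U$ or $U'$. We claim that
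\begin{equation}\label{eq:ports}
 \text{the ports of $U$ have a common colour, and $U$ contains an even number of teeth.}
\end{equation}
This is clear if $U$ lies in a ring tooth. Otherwise the outside edges of its ports are in no semicut, and so are uncut. Then $h(a_3)=h(v)=h(b_1)$, and~\ref{f:relation} gives~\eqref{eq:ports}. The same holds for $U'$.

Give $U$ and $U'$ the colours of their ports. The number of ring teeth is the number of colour changes around the ring, which is even. The comb thus has an even number of teeth, a contradiction.
\end{proof}

\subsubsection{Proof of the extreme-point theorem}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
Partition the vertices of $x'$ into \emph{cells}: the old ladders, the blocks, and the individual prism vertices.

\emph{Feasibility and tight sets.} Let $S$ be a nonempty proper vertex set, and let $S_0$ consist of its old vertices. Suppose first that $S_0$ is empty or contains all old vertices. After complementing, $S$ is a union of pieces of blocks, and each piece contributes at least two by Lemma~\ref{lem:block}.

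Otherwise, note that each block provides edge-disjoint paths from $c$ to $d$ and from $c'$ to $d'$, with all values $\frac12$. It contributes at least as much to $\delta(S)$ as the replaced edges did to $\delta(S_0)$. Hence $x'(\delta(S))\ge x(\delta(S_0))\ge2$. If equality holds, then by~\ref{f:tight} we may assume that $S_0$ lies in a cell. At most one of $c,d,c',d'$ is then in $S_0$, so the replaced edges contributed at most $\frac12$. A block meeting $S$ would contribute at least $2-\frac12$ by Lemma~\ref{lem:block}, so $S=S_0$. Thus $x'$ satisfies~\eqref{eq:sep}, and every tight set or its complement lies in a cell.

\emph{Extremality.} Suppose that $x'+y$ and $x'-y$ both satisfy~\eqref{eq:sep}. Then $y$ vanishes on edges of value zero or one, and sums to zero on every tight cut. In any ladder, the degree equations and the tightness of two consecutive rungs give $y_{a_1a_2}=-y_{b_1b_2}$. They then determine $y$ from a single number $\tau$: it equals $\tau$ on the outside edges of $a_1$ and $b_3$, and $-\tau$ on those of $a_3$ and $b_1$. In a new ladder, the degree equation at $v$ or $v'$ gives $-2\tau=0$. So $y$ vanishes on all edges meeting a block.

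The degree equation at a prism vertex now shows that $y$ vanishes on its matching edge, unless the vertex is an end of an unpaired cross edge $e$. The two matching edges at the ends of $e$ both have value $-y_e$ in $y$. They lead to the ports $a_1$ and $a_3$ of one ladder, so $\tau=-\tau$ there and $y_e=0$. Thus $\tau=0$ in every ladder, and $y=0$. Hence $x'$ is an extreme point.

\emph{Violated combs.} If $x$ violates a comb, then by~\ref{f:sat} its handle cuts no prism edge. Giving each block the colour of its prism extends it to a comb violated by $x'$.

Conversely, suppose that $x'$ violates a comb. The three parts of each tooth are tight, and there are more than three cells. One of the parts therefore contains the complement of a cell, and the other two lie in that cell. If the large part belonged to the tooth, all other teeth would lie in the cell. Contracting its complement would give a violated comb in a rooted ladder or a rooted block, contrary to~\ref{f:rooted} and Lemma~\ref{lem:block}. So every tooth lies in a cell, and every edge between cells is uncut.

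By Lemma~\ref{lem:block}, a tooth inside a block is a ring tooth or lies in $U$ or $U'$. The argument for~\eqref{eq:ports} applies unchanged, and gives $h(c)=h(d)$ and $h(c')=h(d')$. The vertices of each original prism thus have a common colour. Counting colour changes around the ring shows again that each block contains an even number of teeth. Delete the blocks and restore the prism edges. An odd number of teeth remain, all of weight zero, and the residual is zero. They form a comb violated by $x$.

By~\ref{f:sat}, the point $x'$ violates a comb if and only if $\Phi$ is satisfiable. Membership in $\NP$ holds as before.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Unless $\PP=\NP$, the conjecture of Padberg and Gr\"otschel fails already for planar support graphs, and the only minor-closed classes on which it holds are those of bounded treewidth. In the plane, the difficulty comes from the requirement that teeth be disjoint. Letchford's algorithm applies once that requirement is dropped, and Theorem~\ref{thm:algorithm} shows that it can be restored whenever only boundedly many teeth have positive weight. For general support graphs, hardness already occurs at the unique optimum of the subtour relaxation of a metric instance.

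Three questions remain. First, the combs in our planar reduction are violated only by an inverse polynomial amount. We do not know whether, for every fixed $\eps>0$, a violated comb can be found in polynomial time at a point with planar support whenever some comb is violated by at least $\eps$. For general support graphs this is NP-hard~\cite{FD26}. Second, Theorems~\ref{thm:planar} and~\ref{thm:extreme} use different points, so the complexity at extreme points with planar support is still open. By Theorem~\ref{thm:algorithm}, hard instances of this kind would need unbounded denominators. Third, it would be useful to know whether Theorem~\ref{thm:algorithm} extends to graphs of bounded genus.

\end{document}
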